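\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong solutions of backward stochastic variational inequalities with $L^p$ data on a random interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider, in a Hilbert space, the multivalued backward equation
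\[
-dY_t+\partial_y\Psi(t,Y_t)\,dQ_t\ni\Phi(t,Y_t,Z_t)\,dQ_t-Z_t\,dW_t,\qquad Y_\tau=\eta,
\]
where $\tau$ is a possibly infinite stopping time, $\Phi$ is monotone in $y$ with arbitrary growth, and the data are $p$-integrable for some $p>1$. We construct a unique variational solution and prove that in finite dimension it is always a strong solution. A counterexample shows that this is false in infinite dimension. There we prove that $Y$ still lies almost everywhere in the domain of the subdifferential, with a weak $L^1$ estimate, and we obtain strong solutions from an $L^q$ estimate valid for $1<q\le2$. This range of $q$ cannot be enlarged.
\end{abstract}

\section{Introduction}

We study the backward stochastic variational inequality (BSVI)
\begin{equation}\label{bsvi}
\begin{cases}
\displaystyle Y_t+\int_{t\wedge\tau}^\tau dK_s=\eta+\int_{t\wedge\tau}^\tau\big[F(s,Y_s,Z_s)\,ds+G(s,Y_s)\,dA_s\big]-\int_{t\wedge\tau}^\tau Z_s\,dW_s,\\[6pt]
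dK_t\in\partial\varphi(Y_t)\,dt+\partial\psi(Y_t)\,dA_t,
\end{cases}
\end{equation}
in a separable Hilbert space $H$. Here $\tau\le\infty$ is a stopping time, $A$ is a continuous increasing process, and $\varphi,\psi$ are convex. A solution is \emph{strong} if $dK=U^1dt+U^2dA$ with $U^1\in\partial\varphi(Y)$ and $U^2\in\partial\psi(Y)$. We ask whether a strong solution exists as soon as $\eta$ and the integral of the generator at the origin are $p$-integrable for some $p>1$.

Without subdifferentials, the theory begins with Pardoux and Peng \cite{PP}. Monotone generators with $L^p$ data were treated by Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS}; see Li and Fan \cite{LF} for random horizons and random coefficients. Reflection in a convex set was studied by Gegout-Petit and Pardoux \cite{GP}. Pardoux and R\u{a}\c{s}canu \cite{PR98,PR99} obtained strong solutions for a general $\varphi$, with $A=0$, square integrable data and linear growth. Maticiuc, R\u{a}\c{s}canu and Z\u{a}linescu \cite{MRZ} allowed locally bounded generators in finite dimension. Their strong solutions require $p\ge2$, $\E\varphi(\eta)<\infty$, and either a growth condition or bounded data.

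Equation \eqref{bsvi} in a Hilbert space is the subject of Maticiuc and R\u{a}\c{s}canu \cite{MR15}. Their main theorem gives a strong solution for $p\ge2$ under compatibility conditions, moment conditions on $\varphi(\eta)$, $\psi(\eta)$ and on local suprema of $F,G$, and an almost sure bound on conditional moments of the data, called (A$_9$) there. Without (A$_9$) they obtain only a variational solution. R\u{a}\c{s}canu \cite{R18} and Maticiuc and R\u{a}\c{s}canu \cite{MR21} later reached all $p>1$ in finite dimension, for variational solutions and under exponential moment conditions. As noted in \cite{MR21}, the quadratic estimate used to construct strong solutions is not available for $p<2$.

We prove the following, for every $p>1$ (Theorems \ref{main} and \ref{counter}).
\begin{itemize}
\item In any separable Hilbert space there is a unique variational solution. Local suprema of $F,G$ need only be integrable along almost every path, and $\eta$ need only lie in the closure of the domain.
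\item If $\dim H<\infty$, this solution is always strong. Moreover, the compatibility conditions can be dropped if the domains of $\varphi$ and $\psi$ have the same closure.
\item If $\dim H=\infty$, there may be no strong solution even when all the assumptions of \cite{MR15} other than (A$_9$) hold.
\item Under the compatibility conditions, in any dimension, $Y$ lies almost everywhere in the domains of the subdifferentials. The solution is strong under an $L^q$ condition with any $q\in(1,2]$, $q\le p$. The strong solutions of \cite{MR15} correspond to $q=2$.
\end{itemize}

We use the penalization scheme of \cite{PR98,MR15}, whose energy estimate goes back to Br\'ezis \cite{B}. The new step is to replace the energy by its $\lambda$-Lipschitz envelope. This gives an estimate for each level $\lambda$ that needs only $L^1$ data. Integration over $\lambda$, as in Marcinkiewicz interpolation, then gives the $L^q$ estimates. The finite dimensional result is a stochastic counterpart of the theorem of \cite[Chapter III]{B} that weak solutions with $L^1$ forcing are strong in finite dimension.

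Section \ref{prelim} contains the assumptions and the lemma on envelopes. The main theorem is stated in Section \ref{sec:main} and proved in Sections \ref{sec:main} and \ref{sec:ac}. Section \ref{sec:ex} gives the counterexamples. Two auxiliary results are placed in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Infinite dimensional framework}

Let $H,H_1$ be real separable Hilbert spaces, $W$ a cylindrical Wiener process on $H_1$, and $(\mathcal F_t)$ its augmented filtration. We write $\E_t$ for $\E[\,\cdot\,|\mathcal F_t]$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $\mathcal Z$ be the space of progressive processes with values in the Hilbert--Schmidt operators from $H_1$ to $H$ whose paths are locally square integrable.

An inequality between differentials means that the difference of the two sides is the differential of an increasing process. If $g$ is convex and $C^1$ and $Y$ is a continuous semimartingale, then
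\begin{equation}\label{convito}
dg(Y)\ge\ip{\nabla g(Y)}{dY}.
\end{equation}
This follows by summing the subgradient inequality along partitions.

For a convex lower semicontinuous (l.s.c.) function $\varphi\ge0$ with $\varphi(0)=0$, put $\varphi_\eps(y)=\inf_x\{\varphi(x)+|y-x|^2/(2\eps)\}$. We use the following facts from \cite{B}. The gradient $\nabla\varphi_\eps$ is $1/\eps$-Lipschitz, and $\nabla\varphi_\eps(y)$ is the unique $P$ with $P\in\partial\varphi(y-\eps P)$. As $\eps\downarrow0$, we have $\varphi_\eps\uparrow\varphi$ and
\[
|\nabla\varphi_\eps(y)|\uparrow|\partial\varphi|(y):=\inf\{|u|:u\in\partial\varphi(y)\}\in[0,\infty].
\]
For $P=\nabla\varphi_\eps(y)$ and $P'=\nabla\varphi_{\eps'}(y')$,
\begin{equation}\label{yos}
\ip{y-y'}{P-P'}\ge\ip{\eps P-\eps'P'}{P-P'}\ge-(\eps+\eps')|P||P'|.
\end{equation}

\subsection{Assumptions and definitions}

\begin{itemize}
\item[(H$_1$)] $p>1$, $\tau\le\infty$ is a stopping time, and $A$ is a continuous adapted increasing process with $A_0=0$.
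\end{itemize}
All time integrals are restricted to $[0,\tau]$. Put $Q_t=t\wedge\tau+A_{t\wedge\tau}$, and let $\alpha$ be a progressive $[0,1]$-valued process with $dt=\alpha\,dQ$ and $dA=(1-\alpha)\,dQ$. We also write $dA^1=dt$ and $dA^2=dA$.
\begin{itemize}
\item[(H$_2$)] $\varphi,\psi:H\to[0,\infty]$ are convex, l.s.c., and vanish at $0$.
\item[(H$_3$)] $F(t,y,z)$ and $G(t,y)$ are $H$-valued, progressive in $(\omega,t)$ and continuous in the other variables. There are progressive processes $\mu,\nu$ and $\ell\ge0$ such that
\begin{gather*}
\ip{y-y'}{F(t,y,z)-F(t,y',z)}\le\mu_t|y-y'|^2,\qquad |F(t,y,z)-F(t,y,z')|\le\ell_t|z-z'|,\\
\ip{y-y'}{G(t,y)-G(t,y')}\le\nu_t|y-y'|^2.
\end{gather*}
With $F^\#_\rho(t)=\sup_{|y|\le\rho}|F(t,y,0)|$ and $G^\#_\rho(t)=\sup_{|y|\le\rho}|G(t,y)|$, for all finite $T,\rho$,
\[
\int_0^T(|\mu|+\ell^2+F_\rho^\#)\,dt+\int_0^T(|\nu|+G^\#_\rho)\,dA<\infty\quad\text{a.s.}
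\]
\end{itemize}
With the convention $0\cdot\infty=0$, set
\[
\Phi=\alpha F+(1-\alpha)G,\qquad\Psi=\alpha\varphi+(1-\alpha)\psi,\qquad\chi=\varphi+\psi,\qquad D=\overline{\Dom\chi}.
\]
Fix $a>1$, let $n_p=(p-1)\wedge1$, and put
\[
V_t=\int_0^t\Big(\mu_s+\frac{a\ell_s^2}{2n_p}\Big)ds+\int_0^t\nu_s\,dA_s.
\]
Then
\begin{equation}\label{mono}
2\ip{y-y'}{\Phi(t,y,z)-\Phi(t,y',z')}\,dQ\le2|y-y'|^2dV+\frac{n_p}a|z-z'|^2dt.
\end{equation}
By dominated convergence, if $Y^j\to Y$ uniformly and $Z^j\to Z$ in $L^2(dt)$ on a bounded interval, then $\Phi(\cdot,Y^j,Z^j)\to\Phi(\cdot,Y,Z)$ in $L^1(dQ)$ there.

\begin{itemize}
\item[(H$_4$)] $\eta$ is $\mathcal F_\tau$-measurable and $D$-valued. If $\tau<\infty$ a.s., put $\xi_t=\eta\one_{\{\tau\le t\}}$. Otherwise assume $\eta\in L^p$, write $\xi_t=\E_t\eta=\E\eta+\int_0^t\zeta\,dW$, and assume that, a.s.\ on $\{\tau=\infty\}$,
\[
\Gamma_s:=e^{2V_s}\Psi(s,\xi_s)+e^{V_s}|\Phi(s,\xi_s,\zeta_s)|
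\]
is $dQ$-integrable on some half-line. In both cases assume $\Xi_0\in L^p$, where
\[
\Xi_t=\sup_{s\ge t}e^{V_s}|\xi_s|+\int_t^\infty e^{V_s}|\Phi(s,0,0)|\,dQ_s.
\]
\end{itemize}
For finite $\tau$, the moment condition just says that $e^{V_\tau}|\eta|$ and $\int_0^\tau e^V|\Phi(s,0,0)|\,dQ$ belong to $L^p$.

\begin{itemize}
\item[(H$_5$)] One of the following two conditions holds.
\item[(C)] There are progressive $\kappa,\kappa'\ge0$, locally integrable for $dt$ and $dA$ respectively, such that $\tilde F=F+\kappa y$ and $\tilde G=G+\kappa'y$ satisfy, for all $\eps>0$ and all arguments,
\[
\ip{\nabla\varphi_\eps}{\nabla\psi_\eps}\ge0,\qquad
\ip{\nabla\varphi_\eps}{\tilde G}\le|\nabla\psi_\eps||\tilde G|,\qquad
\ip{\nabla\psi_\eps}{\tilde F}\le|\nabla\varphi_\eps||\tilde F|.
\]
\item[(C$'$)] $\dim H<\infty$ and $\overline{\Dom\varphi}=\overline{\Dom\psi}$. In this case put $\kappa=\kappa'=0$.
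\end{itemize}
Condition (C) is automatic if $\varphi=\psi$. It is the compatibility condition of \cite{MR15} when $(\kappa,\kappa')=(\mu^-,\nu^-)$, and that of \cite{MR21} when $\kappa=\kappa'=0$. Without loss of generality, $F,\mu,\ell,\kappa$ vanish where $\alpha=0$, and $G,\nu,\kappa'$ vanish where $\alpha=1$. Put
\[
w_t=\exp\Big(-\int_0^t\kappa\,ds-\int_0^t\kappa'\,dA\Big)\le1.
\]
Let $C_0\ge1$ be the constant of Proposition \ref{A1} for $r=p$. We denote by $\Theta\ge0$ any continuous adapted process such that
\[
e^{pV_t}\Theta_t^p\ge C_0\,\E_t\Xi_t^p\quad\text{a.s., for every }t.
\]
One choice is $\Theta_t=e^{-V_t}(C_0\E_t\Xi_0^p)^{1/p}$. Note that $|\xi|\le\Theta$.

Let $Y$ be continuous and adapted, $Z\in\mathcal Z$, and $f$ progressive and locally $dQ$-integrable. On a stochastic interval we consider two properties of $(Y,Z)$, \emph{with forcing $f$}.
\begin{itemize}
\item[(V)] $\Psi(\cdot,Y)$ is locally $dQ$-integrable and, for every It\^o process $dM=-N\,dQ+R\,dW$,
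\[
\tfrac12d|M-Y|^2\ge\tfrac12|R-Z|^2dt+\big[\Psi(t,Y)-\Psi(t,M)-\ip{M-Y}{N-f}\big]dQ+\ip{M-Y}{(R-Z)\,dW}
\]
on each interval where $\Psi(\cdot,M)$ is integrable.
\item[(S)] There are progressive $U^1,U^2$, with $U^1\in\partial\varphi(Y)$ $dt$-a.e.\ and $U^2\in\partial\psi(Y)$ $dA$-a.e., such that $U=\alpha U^1+(1-\alpha)U^2$ is locally $dQ$-integrable and $dY=(U-f)\,dQ+Z\,dW$.
\end{itemize}
These are the formulations used in \cite{MR15}. By It\^o's formula, (S) implies (V).

\begin{definition}
A pair $(Y,Z)$ is a \emph{variational} (respectively \emph{strong}) \emph{solution} of \eqref{bsvi} if (V) (respectively (S)) holds on $[0,\tau]$ with $f=\Phi(\cdot,Y,Z)$, if $(Y_t,Z_t)=(\eta,0)$ for $t>\tau$, and if
\[
\E\sup_te^{pV_t}|Y_t|^p<\infty,\qquad e^{V_T}|Y_T-\xi_T|\to0\ \text{ in probability as }T\to\infty.
\]
\end{definition}

For a stopping time $\sigma$, write
\[
\|(Y,Z)\|_\sigma=\Big\|\sup_{t\le\sigma}e^{V_t}|Y_t|\Big\|_p+\Big\|\Big(\int_0^\sigma e^{2V}|Z|^2dt\Big)^{1/2}\Big\|_p.
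\]
The letter $C$ denotes constants depending only on $a$ and $p$.

\begin{lemma}\label{compare}
Let $\sigma\le\tau$ be a bounded stopping time. On $[0,\sigma]$, let $(Y,Z)$ satisfy {\rm(V)} with forcing $\Phi(\cdot,Y,Z)+\beta$, and let $(Y',Z')$ satisfy {\rm(S)} with forcing $\Phi(\cdot,Y',Z')+\beta'$. If $\sup_{t\le\sigma}e^{V_t}|Y_t-Y'_t|\in L^p$, then
\[
\|(Y-Y',Z-Z')\|_\sigma\le C\big\|e^{V_\sigma}(Y_\sigma-Y'_\sigma)\big\|_p+C\Big\|\int_0^\sigma e^V|\beta-\beta'|\,dQ\Big\|_p.
\]
\end{lemma}

\begin{proof}
Take $M=Y'$ in (V), and use $\Psi(t,Y')-\Psi(t,Y)\le\ip{U'}{Y'-Y}$ and \eqref{mono}. This gives \eqref{Aineq} for $X=e^V(Y-Y')$, $R=e^V(Z-Z')$ and $dN=e^V|\beta-\beta'|\,dQ$. Apply Proposition \ref{A1}.
\end{proof}

\subsection{Lipschitz envelopes}

For a convex $g\ge0$ with $g(0)=0$ and for $\lambda>0$, the Pasch--Hausdorff envelope \cite[Chapter 12]{BC} is
\[
g^\lambda(y)=\inf_x\{g(x)+\lambda|y-x|\}.
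\]
It is convex and $\lambda$-Lipschitz, and $0\le g^\lambda(y)\le\min\{g(y),\lambda|y|\}$. We write $\varphi_\eps^\lambda$ for $(\varphi_\eps)^\lambda$.

\begin{lemma}\label{env}
The function $\varphi_\eps^\lambda$ is $C^1$, and $P=\nabla\varphi^\lambda_\eps(y)$ satisfies
\[
|P|=|\nabla\varphi_\eps(y)|\wedge\lambda,\qquad\ip P{\nabla\varphi_\eps(y)}\ge|P|^2.
\]
Under {\rm(C)} we also have
\[
\ip P{\nabla\psi_\eps(y)}\ge0,\qquad\ip P{\tilde G(t,y)}\le\big(|\nabla\psi_\eps(y)|\wedge\lambda\big)|\tilde G(t,y)|.
\]
The same statements hold with $(\psi,\varphi,\tilde F)$ in place of $(\varphi,\psi,\tilde G)$.
\end{lemma}

\begin{proof}
The infimum defining $\varphi_\eps^\lambda(y)$ is attained at some $x$. Put $P=\nabla\varphi_\eps(x)$. The optimality condition says that $|P|\le\lambda$ and $y=x+rP$ for some $r\ge0$, with $|P|=\lambda$ if $r>0$. Hence $P$ is a subgradient of $\varphi_\eps^\lambda$ at $y$. Also
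\[
\varphi_\eps^\lambda(y+h)\le\varphi_\eps(x+h)+\lambda|y-x|\le\varphi_\eps^\lambda(y)+\ip Ph+|h|^2/(2\eps).
\]
So the convex function $\varphi_\eps^\lambda$ is Fr\'echet differentiable, hence $C^1$, and its gradient at $y$ is $P$.

Since $y-x=rP$, monotonicity of $\nabla\varphi_\eps$ gives $\ip{\nabla\varphi_\eps(y)-P}P\ge0$. This proves the first two assertions. Monotonicity of $\nabla\psi_\eps$ gives
\[
\ip{\nabla\psi_\eps(y)}P\ge\ip{\nabla\psi_\eps(x)}{\nabla\varphi_\eps(x)}\ge0.
\]
Finally, $P\in\partial\varphi(x-\eps P)=\partial\varphi(y-(\eps+r)P)$, so $P=\nabla\varphi_{\eps+r}(y)$. Condition (C) with parameter $\eps+r$ bounds $\ip P{\tilde G}$ by $|\nabla\psi_{\eps+r}(y)||\tilde G|\le|\nabla\psi_\eps(y)||\tilde G|$. The bound $\lambda|\tilde G|$ is clear.
\end{proof}

\section{Main result: existence and regularity of the solution}\label{sec:main}

The next assumption is used only in part (d) of the theorem. An exponent with zero denominator is read as $\infty$.
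\begin{itemize}
\item[(H$_6$)] For some $q\in(1,2]$ with $q\le p$, and some choice of $\Theta$,
\[
\E\big[|\eta|^{2-q}\chi(\eta)^{q-1}\big]+\E\int_0^\tau w\big[(F^\#_\Theta+\kappa\Theta)^qdt+(G^\#_\Theta+\kappa'\Theta)^qdA\big]<\infty,
\]
and the norm of $w^{1/q}e^{-V}\ell$ in $L^{2q/(2-q)}(0,\tau)$ belongs to $L^{pq/(p-q)}(\Omega)$.
\end{itemize}
Given a pair $(Y,Z)$, we write $\tilde f^1=\tilde F(\cdot,Y,Z)$ and $\tilde f^2=\tilde G(\cdot,Y)$. Sums over $i$ run over $i=1,2$.

\begin{theorem}\label{main}
Assume {\rm(H$_1$)--(H$_5$)}.
\begin{enumerate}
\item[\rm(a)] The BSVI \eqref{bsvi} has a unique variational solution. It satisfies $Y\in D$, $|Y|\le\Theta$ and $\|(Y,Z)\|_\tau\le C\|\Xi_0\|_p$.
\item[\rm(b)] If $\dim H<\infty$, the solution is strong. More generally, it is strong if $\Dom\chi$ has an interior point relative to its closed linear span.
\item[\rm(c)] Under {\rm(C)}, the processes $S^1=|\partial\varphi|(Y)$ and $S^2=|\partial\psi|(Y)$ are finite $d\PP\,dt$-a.e.\ and $d\PP\,dA$-a.e.\ on $[0,\tau]$, respectively. For every stopping time $\sigma\le\tau$ and every $\lambda>0$,
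\begin{equation}\label{weak}
\sum_i\E\int_0^\sigma w(S^i\wedge\lambda)^2dA^i\le2\lambda\,\E\Big[\sup_{t\le\sigma}w_t|Y_t|+\sum_i\int_0^\sigma w|\tilde f^i|\,dA^i\Big].
\end{equation}
\item[\rm(d)] Under {\rm(C)} and {\rm(H$_6$)} the solution is strong, and $U^1,U^2$ can be chosen so that
\begin{equation}\label{Lq}
\sum_i\E\int_0^\tau w|U^i|^qdA^i\le\frac{q^2}{q-1}\E\big[|\eta|^{2-q}\chi(\eta)^{q-1}\big]+\Big(\frac q{q-1}\Big)^q\sum_i\E\int_0^\tau w|\tilde f^i|^qdA^i<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of the main theorem of \cite[Section 3]{MR15} imply those of (d) with $p=q=2$. Indeed, take the processes $\tilde\mu,\tilde\nu$ of that paper as monotonicity coefficients, and $\kappa=\mu^-$, $\kappa'=\nu^-$. Assumption (A$_9$) allows the choice $\Theta=ce^{-V}$. The inequalities $\tilde\mu\ge\mu/2$ and $\tilde\nu\ge\nu/2$ give $w\le e^{2V}$. Monotonicity gives $\kappa\Theta\le2F^\#_\Theta$ and $\kappa'\Theta\le2G^\#_\Theta$. Thus (H$_4$) and (H$_6$) follow from (A$_8$) and (A$_9$) there.

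The $L^p$-variational solutions of \cite{R18,MR21} satisfy (V). By (a) and (b), they are strong whenever (H$_4$) holds.
\end{remark}

\begin{corollary}
Assume {\rm(H$_1$)--(H$_4$)} and {\rm(C)}, with $Q_\tau,V,\ell,\kappa,\kappa'$ bounded. Suppose that $|F(t,y,0)|+|G(t,y)|\le g_t+c|y|^m$ with $1\le m<p$, and that
\[
\E\int_0^\tau g^{1+\delta}dQ+\E\chi(\eta)^\delta<\infty\quad\text{for some }\delta>0.
\]
Then the solution is strong, in any dimension.
\end{corollary}

\begin{proof}
Take $\Theta_t=e^{-V_t}(C_0\E_t\Xi_0^p)^{1/p}$. Doob's weak inequality gives $\sup\Theta\in L^r$ for all $r<p$. By H\"older's inequality, (H$_6$) holds for $q$ close to $1$.
\end{proof}

\begin{proof}[Proof of {\rm(a), (c), (d)} under {\rm(C)}]
We divide the argument into six steps. Steps A, D and E do not use (C).

\medskip\noindent A. \emph{Truncation of the data.}
For integers $n>\Theta_0$, let $\sigma_n$ be the minimum of $\tau$, $n$, and the first time at which
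\[
\Theta_t+\int_0^t\big(1+|\mu|+\kappa+\ell^2+F^\#_\Theta\big)ds+\int_0^t\big(1+|\nu|+\kappa'+G^\#_\Theta\big)dA\ge n.
\]
Then $\sigma_n\uparrow\tau$, and on $\{\tau<\infty\}$ we have $\sigma_n=\tau$ for large $n$. On $[0,\sigma_n]$ the processes $\Theta,Q,V,1/w$ are bounded. Below, $C_n$ denotes constants that depend on $n$ and the data, but not on the penalization parameter.

Put $\eta_n=J\xi_{\sigma_n}$, where $J=(I+\delta_n\partial\chi)^{-1}$. Since $\xi_{\sigma_n}\in D$, we can choose $\delta_n>0$ so that
\begin{equation}\label{etan}
\|e^{V_{\sigma_n}}(\eta_n-\xi_{\sigma_n})\|_p\le1/n.
\end{equation}
We have $|\eta_n|\le|\xi_{\sigma_n}|\le n$ and $\chi(\eta_n)\le n^2/(2\delta_n)$. The map $J$ is nonexpansive and $\chi\circ J\le\chi$, so $\chi^\lambda\circ J\le\chi^\lambda$. By Jensen's inequality, or because $\xi_{\sigma_n}\in\{0,\eta\}$ in the finite case,
\begin{equation}\label{trace}
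\E\chi^\lambda(\eta_n)\le\E\chi^\lambda(\eta)\le\E\min\{\lambda|\eta|,\chi(\eta)\}.
\end{equation}

For a progressive set $B$, define
\[
F^B=\one_BF-\one_{B^c}(\kappa\vee\mu^-)y,\qquad G^B=\one_BG-\one_{B^c}(\kappa'\vee\nu^-)y,\qquad\Phi^B=\alpha F^B+(1-\alpha)G^B.
\]
These satisfy (H$_3$) with the same $\mu,\nu,\ell$, and $|\Phi^B(t,0,0)|\le|\Phi(t,0,0)|$. Consider any solution on $[0,\sigma_n]$ of
\begin{equation}\label{gen}
dY=(U-\Phi^B(t,Y,Z))\,dQ+Z\,dW,\quad Y_{\sigma_n}=\eta_n,\qquad\text{with }\ip UY\ge0,\quad\E\sup|Y|^p<\infty.
\end{equation}
By \eqref{mono}, Proposition \ref{A1} applies to $X=e^VY$, $R=e^VZ$ and $dN=e^V|\Phi(t,0,0)|\,dQ$. For stopping times $\theta\le\sigma_n$ it gives
\begin{equation}\label{apriori}
\E_\theta\Big[\sup_{[\theta,\sigma_n]}e^{pV}|Y|^p+\Big(\int_\theta^{\sigma_n}e^{2V}|Z|^2dt\Big)^{p/2}\Big]\le C_0\,\E_\theta\Xi_\theta^p.
\end{equation}
In particular $|Y|\le\Theta\le n$. The same proposition with $r=2p$ then bounds $\E(\int_0^{\sigma_n}|Z|^2dt)^p$ by a constant independent of $B$ and $U$.

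The measure $d\PP\,dQ$ is finite on $[0,\sigma_n]$. So for each $\delta>0$ we can find constants $c_j$ such that
\[
B=\bigcap_{j\ge1}\{F^\#_j+G^\#_j+\kappa+\kappa'+\ell\le c_j\}
\]
has a complement of measure at most $\delta$. The error $\beta=(\Phi^B-\Phi)(\cdot,Y,Z)$ satisfies
\[
|\beta|\,dQ\le\one_{B^c}\big[(F^\#_\Theta+(\kappa+|\mu|)\Theta+\ell|Z|)\,dt+(G^\#_\Theta+(\kappa'+|\nu|)\Theta)\,dA\big].
\]
Use the definition of $\sigma_n$ and dominated convergence, and the Cauchy--Schwarz inequality for the term $\ell|Z|$. For $\delta$ small we obtain a set $B=B_n$, now fixed, such that every solution of \eqref{gen} satisfies
\begin{equation}\label{err}
\Big\|\int_0^{\sigma_n}e^V|\beta|\,dQ\Big\|_p\le1/n.
\end{equation}

\medskip\noindent B. \emph{The penalized equation and the key inequality.}
Fix $n$ and $\eps>0$. By Proposition \ref{A2}, problem \eqref{gen} has a solution with
\[
U=\alpha U^1+(1-\alpha)U^2,\qquad U^1=\nabla\varphi_\eps(Y),\qquad U^2=\nabla\psi_\eps(Y).
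\]
Put $X=\varphi_\eps^\lambda(Y)+\psi_\eps^\lambda(Y)$ and $P=\nabla\varphi_\eps^\lambda(Y)+\nabla\psi_\eps^\lambda(Y)$. Convexity gives $0\le X\le\ip PY$. Together with \eqref{convito}, this yields
\[
d(wX)\ge w\ip P{(U^1-F^B-\kappa Y)\,dt+(U^2-G^B-\kappa'Y)\,dA+Z\,dW}.
\]
By Lemma \ref{env},
\[
\ip P{U^i}\ge(|U^i|\wedge\lambda)^2,\qquad\ip P{\tilde f^i}\le2(|U^i|\wedge\lambda)|\tilde f^i|.
\]
Outside $B$, the vectors $-F^B-\kappa Y$ and $-G^B-\kappa'Y$ are nonnegative multiples of $Y$, so their products with $P$ are nonnegative. The stochastic integral is a martingale, and $X\le2\chi^\lambda(Y)$. Hence, for stopping times $\theta\le\sigma\le\sigma_n$,
\begin{equation}\label{key}
\E[w_\theta X_\theta]+\sum_i\E\int_\theta^\sigma w(|U^i|\wedge\lambda)^2dA^i\le2\E[w_\sigma\chi^\lambda(Y_\sigma)]+2\sum_i\E\int_\theta^\sigma\one_Bw(|U^i|\wedge\lambda)|\tilde f^i|\,dA^i.
\end{equation}

\medskip\noindent C. \emph{Solution of the truncated problem.}
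Keep $n$ fixed, and denote the solution of Step B by $(Y^\eps,Z^\eps)$. For $\lambda\ge n/\eps$ the truncations in \eqref{key} are inactive, and $X=(\varphi_\eps+\psi_\eps)(Y^\eps)$. The choice of $B$ gives $\sum_i\E\int_0^{\sigma_n}\one_B|\tilde f^i|^2dA^i\le C_n$. Taking $\sigma=\sigma_n$ and using Young's inequality, we get
\begin{equation}\label{L2}
\sup_t\E(\varphi_\eps+\psi_\eps)(Y^\eps_{t\wedge\sigma_n})+\sum_i\E\int_0^{\sigma_n}|U^{i,\eps}|^2dA^i\le C_n.
\end{equation}
Now let $X=e^V(Y^\eps-Y^{\eps'})$ and $R=e^V(Z^\eps-Z^{\eps'})$. By \eqref{yos}, \eqref{mono} and \eqref{L2},
\begin{equation}\label{cauchy}
d|X|^2\ge(1-1/a)|R|^2dt-d\Sigma+2\ip X{R\,dW},\qquad X_{\sigma_n}=0,
\end{equation}
where $\Sigma$ is increasing, $\Sigma_0=0$ and $\E\Sigma_{\sigma_n}\le C_n(\eps+\eps')$. Taking expectations and then using the Burkholder--Davis--Gundy (BDG) inequality gives $\E\sup|X|^2+\E\int|R|^2dt\to0$ as $\eps,\eps'\to0$. By the higher moment bounds of Step A, $(Y^\eps,Z^\eps)$ converges in $\|\cdot\|_{\sigma_n}$ to a pair $(Y^n,Z^n)$. By \eqref{L2}, Fatou's lemma and continuity, $Y^n$ takes values in $D$.

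Along a subsequence, $U^{i,\eps}$ converges weakly in $L^2(d\PP\,dA^i)$ to some $U^i$, and the equation passes to the limit. The processes $J^\eps=Y^\eps-\eps U^{1,\eps}$ are bounded by $n$ and converge in measure to $Y^n$. For $x\in\Dom\varphi$ we have
\[
\ip{U^{1,\eps}}{x-J^\eps}+\varphi(J^\eps)\le\varphi(x).
\]
Integrate this over an arbitrary progressive set and pass to the limit by Fatou's lemma. Letting $(x,\varphi(x))$ run through a countable dense subset of the graph of $\varphi$, we get $U^1\in\partial\varphi(Y^n)$ a.e. Likewise $U^2\in\partial\psi(Y^n)$ a.e. This identification works equally with weak convergence in $L^q$, for any $q>1$.

Thus $(Y^n,Z^n)$ satisfies (S) on $[0,\sigma_n]$ with forcing $\Phi(\cdot,Y^n,Z^n)+\beta^n$, and \eqref{apriori} and \eqref{err} hold for it.

\medskip\noindent D. \emph{Convergence as $n\to\infty$.}
We claim that
\[
\omega_n:=\sup_{m\ge n}\Big\|\sup_{[\sigma_n,\sigma_m]}e^V|Y^m-\xi|\Big\|_p\longrightarrow0.
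\]
Fix $\delta\in(0,1)$ and $m\ge n$, and put $X=e^V(Y^m-\xi)$. If $\tau<\infty$ a.s., let $\theta=\sigma_n$ and $E_n=\{\sigma_n<\tau\}$. Otherwise let
\[
\theta=\sigma_m\wedge\inf\Big\{t\ge\sigma_n:\int_{\sigma_n}^t\Gamma\,dQ>\delta\Big\},\qquad E_n=\Big\{\int_{\sigma_n}^\tau\Gamma\,dQ>\delta\Big\}.
\]
In both cases $\PP(E_n)\to0$, and $\{\theta<\sigma_m\}$ is an $\mathcal F_\theta$-measurable subset of $E_n$. By \eqref{etan} and \eqref{apriori},
\[
\Big\|\sup_{[\theta,\sigma_m]}|X|\Big\|_p\le1/m+C\|\one_{E_n}\Xi_0\|_p.
\]
This settles the first case.

In the second case, use \eqref{mono} and $\ip{U^m}{Y^m-\xi}\ge-\Psi(t,\xi)$. They show that the $H\times\mathbb R$-valued process $(X,\sqrt\delta)$ satisfies \eqref{Aineq} on $[\sigma_n,\theta]$, with $R=e^V(Z^m-\zeta)$ and $dN=(\delta^{-1/2}\Gamma+e^V|\beta^m|)\,dQ$. Since $\int_{\sigma_n}^\theta\Gamma\,dQ\le\delta$,
\[
\Big\|\sup_{[\sigma_n,\theta]}|X|\Big\|_p\le C\big(\|X_\theta\|_p+\sqrt\delta+1/m\big).
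\]
Hence $\limsup\omega_n\le C\sqrt\delta$, and the claim follows.

Lemma \ref{compare}, \eqref{etan} and \eqref{err} now give
\[
\|(Y^m-Y^n,Z^m-Z^n)\|_{\sigma_n}\le C(\omega_n+1/n),\qquad m\ge n.
\]
So there is a pair $(Y,Z)$, defined on $\bigcup_n[0,\sigma_n]$, with
\begin{equation}\label{conv}
\|(Y-Y^n,Z-Z^n)\|_{\sigma_n}\to0.
\end{equation}
It takes values in $D$ and inherits the bounds in (a) from \eqref{apriori}. Fatou's lemma gives $\|\sup_{[\sigma_n,\tau]}e^V|Y-\xi|\|_p\le\omega_n$. Thus $Y_\tau=\eta$ on $\{\tau<\infty\}$, and, after extension by $(\eta,0)$ beyond $\tau$, the condition at infinity holds.

Each $(Y^n,Z^n)$ satisfies (V). On each $[0,\sigma_k]$, the forcings converge in $L^1(dQ)$, in probability, to $\Phi(\cdot,Y,Z)$. Along a subsequence we can therefore pass to the limit in (V), using Fatou's lemma for $\Psi(t,Y^n)$. The choice $M=0$ shows that $\Psi(\cdot,Y)$ is locally integrable. Hence $(Y,Z)$ is a variational solution.

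\medskip\noindent E. \emph{Uniqueness.}
Let $(Y',Z')$ be another variational solution. Compare it with $(Y^n,Z^n)$ on $[0,T\wedge\sigma_n]$ by Lemma \ref{compare}, and let $n\to\infty$. By \eqref{conv} and dominated convergence,
\[
\|(Y'-Y,Z'-Z)\|_{T\wedge\tau}\le C\|e^{V_T}(Y'_T-Y_T)\|_p.
\]
The right side tends to $0$ as $T\to\infty$, again by dominated convergence. This proves (a).

\medskip\noindent F. \emph{Regularity.}
Choose $\eps_n\downarrow0$ so that the penalized solutions $(\hat Y^n,\hat Z^n)$ with parameters $(n,\eps_n)$ also satisfy \eqref{conv}. Denote their gradients by $\hat U^{i,n}$ and their terms $\tilde f^i$ by $\tilde f^{i,n}$. Passing to a subsequence, we may assume that $\hat Y^n\to Y$ uniformly on every $[0,\sigma_k]$, a.s.

For fixed $s>0$ and large $n$ we have $|\nabla\varphi_s(\hat Y^n)|\le|\hat U^{1,n}|$, and similarly for $\psi$. Hence $S^i\le\liminf|\hat U^{i,n}|$. Apply \eqref{key} on $[0,\sigma\wedge\sigma_k]$, and bound its right side using $\chi^\lambda(y)\le\lambda|y|$ and $|U^i|\wedge\lambda\le\lambda$. On this interval $\tilde f^{i,n}\to\tilde f^i$ in $L^1(d\PP\,dA^i)$. Letting $n\to\infty$ and then $k\to\infty$ proves \eqref{weak}. For $\sigma=\sigma_k$ the right side of \eqref{weak} is finite. Dividing by $\lambda^2$ and letting $\lambda\to\infty$ shows that $S^i<\infty$ a.e. This proves (c).

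Now assume (H$_6$), and put $q'=q/(q-1)$, $\mathcal T=\E[|\eta|^{2-q}\chi(\eta)^{q-1}]$,
\[
\mathcal I_n=\sum_i\E\int_0^{\sigma_n}w|\hat U^{i,n}|^qdA^i<\infty,\qquad\mathcal N_n=\sum_i\E\int_0^{\sigma_n}w|\tilde f^{i,n}|^qdA^i.
\]
For $1<q<2$, $c_q=1/((q-1)(2-q))$ and $u,v\ge0$, direct integration gives
\[
\int_0^\infty(u\wedge\lambda)^2\lambda^{q-3}d\lambda=\frac{2u^q}{q(2-q)},\qquad\int_0^\infty\min\{\lambda v,u\}\,\lambda^{q-3}d\lambda=c_q\,v^{2-q}u^{q-1}.
\]
Take $\theta=0$ and $\sigma=\sigma_n$ in \eqref{key}, use \eqref{trace}, and integrate against $\lambda^{q-3}d\lambda$. With H\"older's inequality this gives
\[
\mathcal I_n\le q'\big(\mathcal T+\mathcal I_n^{1/q'}\mathcal N_n^{1/q}\big).
\]
For $q=2$ the same bound follows by letting $\lambda\to\infty$ in \eqref{key}. Young's inequality yields $\mathcal I_n\le qq'\mathcal T+(q')^q\mathcal N_n$.

By H\"older's inequality and the last condition in (H$_6$), the process $\ell|Z|$ belongs to $L^q(w\,d\PP\,dt)$, and $\one_{[0,\sigma_n]}\ell|\hat Z^n-Z|$ tends to $0$ in that space. Also $|\tilde F(t,\hat Y^n,Z)|\le F^\#_\Theta+\kappa\Theta+\ell|Z|$ and $|\tilde G(t,\hat Y^n)|\le G^\#_\Theta+\kappa'\Theta$. By dominated convergence, $\mathcal N_n$ converges to the finite number $\sum_i\E\int_0^\tau w|\tilde f^i|^qdA^i$.

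So $\one_{[0,\sigma_n]}\hat U^{i,n}$ has a weak limit point $U^i$ in $L^q(w\,d\PP\,dA^i)$, and \eqref{Lq} holds. The identification in Step C, applied on each $[0,\sigma_k]$, gives (S). This proves (d).
\end{proof}

\section{Absolute continuity of $K$}\label{sec:ac}

Let $L$ be the closed linear span of $\Dom\chi$, and $\Pi$ the orthogonal projection onto $L$. In this section $\Dom\chi$ has an interior point $h$ relative to $L$; this is automatic in finite dimension. A convex l.s.c.\ function on a Banach space is continuous in the interior of its domain. So there are $r,c>0$ such that $\chi\le c$ on the closed ball of $L$ with center $h$ and radius $r$. Moreover,
\begin{equation}\label{segment}
y_s:=(1-s)y+sh\in\Dom\chi\qquad(y\in D,\ 0<s\le1).
\end{equation}
We write $N_D(y)$ for the outward normal cone of $D$ at $y$.

\begin{proposition}\label{ac}
Assume {\rm(C)} or {\rm(C$'$)}. Let $(Y,Z)$ satisfy {\rm(V)} on a bounded interval $[0,\sigma]$ with forcing $f$, where $f=\Phi(\cdot,Y,Z)$ in case {\rm(C)}. If $Y\in D$ and $Z=\Pi Z$, then $(Y,Z)$ satisfies {\rm(S)}.
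\end{proposition}

\begin{proof}
Put $K_t=Y_t-Y_0+\int_0^tf\,dQ-\int_0^tZ\,dW$.

\medskip\noindent A. \emph{$K$ has finite variation.}
For $x\in\Dom\chi$, define $I^x$ by $I^x_0=0$ and
\[
dI^x=\tfrac12d|x-Y|^2-\tfrac12|Z|^2dt-\ip{x-Y}f\,dQ+\ip{x-Y}{Z\,dW}.
\]
Property (V) with $M=x$ says that $dI^x\ge(\Psi(t,Y)-\Psi(t,x))\,dQ$. Also $I^x-I^h=-\ip{x-h}K$. Letting $x$ run through a countable dense subset of the ball above, we get
\[
r|\Pi(K_t-K_s)|\le I_t^h-I_s^h+c(Q_t-Q_s),\qquad s\le t.
\]
Since $K-\Pi K=\int(f-\Pi f)\,dQ$, the process $K$ has finite variation. It\^o's formula now gives $dI^x=\ip{Y-x}{dK}$, that is,
\begin{equation}\label{sub}
\ip{x-Y}{dK}\le(\Psi(t,x)-\Psi(t,Y))\,dQ,\qquad x\in\Dom\chi.
\end{equation}

\medskip\noindent B. \emph{The drift of $Y$ does not point out of $D$.}
For $v\in H$ and $s>0$, let $g_s(y)=\operatorname{dist}(y+sv,D)^2/(2s)$. This function is convex and $C^1$. For $y\in D$ we have $0\le g_s(y)\le s|v|^2/2$, and
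\[
\nabla g_s(y)=v-\operatorname{Proj}_{(D-y)/s}v,\qquad|\nabla g_s(y)|\le|v|.
\]
As $s\downarrow0$, the sets $(D-y)/s$ increase to a dense subset of the tangent cone at $y$. Hence $\nabla g_s(y)\to n^v(y):=\operatorname{Proj}_{N_D(y)}v$.

Apply \eqref{convito} to $g_s$ and let $s\downarrow0$. By dominated convergence for stochastic integrals, $\int\ip{n^v(Y)}{dY}$ is nonincreasing. Its local martingale part therefore vanishes, and
\begin{equation}\label{tangent}
\ip{n^v(Y)}{dK-f\,dQ}\le0.
\end{equation}

\medskip\noindent C. \emph{There is no singular part.}
For almost every path, write $dK=U\,dQ+k\,d\varsigma$, where $\varsigma\ge0$ is singular with respect to $dQ$ and $|k|=1$. Use \eqref{tangent} for $v$ in a countable dense set. Use \eqref{sub} for countably many $x$, chosen so that the triples $(x,\varphi(x),\psi(x))$ are dense among all such triples.

For $\varsigma$-a.e.\ $t$, \eqref{sub} gives $k_t\in N_D(Y_t)$. On the other hand, \eqref{tangent} gives $\ip n{k_t}\le0$ for all $n\in N_D(Y_t)$. Taking $n=k_t$ shows that $\varsigma=0$. Thus $dK=U\,dQ$, and $U$ can be taken progressive.

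For $d\PP\,dQ$-almost every $(\omega,t)$, writing $y=Y_t$ and omitting $t$, we have $\Psi(y)<\infty$ and
\begin{equation}\label{point}
\ip U{x-y}+\Psi(y)\le\Psi(x)\quad(x\in\Dom\chi),\qquad\ip n{U-f}\le0\quad(n\in N_D(y)).
\end{equation}

\medskip\noindent D. \emph{Decomposition of $U$.}
Fix such a point. We show that $U\in\alpha\partial\varphi(y)+(1-\alpha)\partial\psi(y)$, where a term with zero coefficient is omitted.

Under (C$'$), the two domains have the same relative interior and lie in $D$. By \eqref{segment} and convexity, the first inequality in \eqref{point} extends to all $x\in H$. So $U\in\partial\Psi(y)$, and the sum rule \cite[Theorem 23.8]{Ro} applies.

Under (C), put $\alpha_j=\alpha\vee(1/j)$ and $\alpha'_j=(1-\alpha)\vee(1/j)$, and let $x^j$ minimize
\[
\mathcal E_j(x)=\tfrac12|x-y-U|^2+\alpha_j\varphi(x)+\alpha_j'\psi(x).
\]
By \eqref{point}, $\mathcal E_j(x^j)\ge\frac12|x^j-y|^2+\frac12|U|^2+\Psi(y)$. Comparing with $y_s$ and letting $s\downarrow0$ gives $\limsup\mathcal E_j(x^j)\le\frac12|U|^2+\Psi(y)$. Hence $x^j\to y$.

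Replace $\varphi,\psi$ in $\mathcal E_j$ by $\varphi_\eps,\psi_\eps$. The resulting functionals are $1$-strongly convex and increase to $\mathcal E_j$ as $\eps\downarrow0$, so their minimizers converge to $x^j$. We can therefore choose $\eps_j\to0$ so that these minimizers $x_j$ tend to $y$. The vectors $u_j=\alpha_j\nabla\varphi_{\eps_j}(x_j)$ and $v_j=\alpha_j'\nabla\psi_{\eps_j}(x_j)$ satisfy
\[
u_j+v_j=y+U-x_j\to U,\qquad\ip{u_j}{v_j}\ge0.
\]
They are thus bounded, and along a subsequence $u_j\rightharpoonup u$ and $v_j\rightharpoonup v$, with $u+v=U$. Subdifferentials have strong--weak closed graphs. Hence $u\in\alpha\partial\varphi(y)$ if $\alpha>0$, and $v\in(1-\alpha)\partial\psi(y)$ if $\alpha<1$.

It remains to prove that $v=0$ when $\alpha=1$; the case $\alpha=0$ is symmetric. Here $\ip{v_j}{x-x_j}\le\psi(x)/j$ for $x\in\Dom\chi$. So $v\in N_D(y)$, and in particular $\ip vy\ge0$. Condition (C) gives
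\[
\ip{v_j}{\tilde F(t,x_j,Z_t)}\le j^{-1}|u_j|\,|\tilde F(t,x_j,Z_t)|\to0.
\]
Therefore $\ip vf\le-\kappa\ip vy\le0$. By \eqref{point},
\[
|v|^2\le\liminf|v_j|^2\le\lim\ip{v_j}{u_j+v_j}=\ip vU\le\ip vf\le0.
\]

Finally, the set of admissible pairs $(U^1,U^2)$ is nonempty and has a measurable graph. The von Neumann--Aumann selection theorem \cite[Chapter III]{CV} provides a progressive selection outside a $d\PP\,dQ$-null set.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Under (C), the semimartingales $Y^n$ of Step C in Section \ref{sec:main} take values in $L$. Hence $Z^n=\Pi Z^n$, and in the limit $Z=\Pi Z$. Proposition \ref{ac} on each $[0,\sigma_k]$ proves (b).

Now assume (C$'$). It suffices to construct, for each $n$, a $D$-valued solution $(Y^n,Z^n)$ of \eqref{gen} satisfying (S). Steps D and E of Section \ref{sec:main} then give (a), and the preceding paragraph gives (b).

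Apply the case already proved with terminal time $\sigma_n$, terminal value $\eta_n$, generators $F^B-\nabla\varphi_\eps$ and $G^B-\nabla\psi_\eps$, and both convex functions equal to the convex indicator of $D$. We obtain $D$-valued solutions $(Y^\eps,Z^\eps)$ of \eqref{gen} with
\[
U=\alpha U^{1,\eps}+(1-\alpha)U^{2,\eps}+\mathbf n^\eps,\qquad U^{1,\eps}=\nabla\varphi_\eps(Y^\eps),\quad U^{2,\eps}=\nabla\psi_\eps(Y^\eps),\quad\mathbf n^\eps\in N_D(Y^\eps).
\]
The bounds of Step A apply. The vectors $U^{i,\eps}$ belong to $L$, so the subgradient inequality on the ball centered at $h$ gives $r|U^{i,\eps}|\le\ip{U^{i,\eps}}{Y^\eps-h}+c$. Since $\ip{\mathbf n^\eps}{Y^\eps-h}\ge0$, It\^o's formula for $|Y^\eps-h|^2$ yields
\[
\sum_i\E\int_0^{\sigma_n}|U^{i,\eps}|\,dA^i\le C_n.
\]
The resolvents of $\varphi$ and $\psi$ are nonexpansive and converge to the identity on $D$. The convergence is therefore uniform on the compact set $D\cap\{|y|\le n\}$. So $\eps|U^{i,\eps}|\le o_\eps$, with deterministic $o_\eps\to0$.

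The first inequality in \eqref{yos} and the monotonicity of $N_D$ now give \eqref{cauchy}, with $\E\Sigma_{\sigma_n}\le C_n(o_\eps+o_{\eps'})$. As before, $(Y^\eps,Z^\eps)$ converges to a pair $(Y^n,Z^n)$, with $Y^n\in D$ and $Z^n=\Pi Z^n$.

If $\Psi(\cdot,M)$ is integrable on an interval, then $M\in D$ $dQ$-a.e.\ there, and so $\ip{\mathbf n^\eps}{M-Y^\eps}\le0$. Hence $(Y^\eps,Z^\eps)$ satisfies the inequality in (V) with $\Psi_\eps=\alpha\varphi_\eps+(1-\alpha)\psi_\eps$ in place of $\Psi$. Along an almost surely convergent subsequence, $\liminf\Psi_\eps(t,Y^\eps)\ge\Psi(t,Y^n)$, while $\Psi_\eps(t,M)\le\Psi(t,M)$. Thus $(Y^n,Z^n)$ satisfies (V) with forcing $\Phi^B(\cdot,Y^n,Z^n)$. Proposition \ref{ac} gives (S).
\end{proof}

\section{Examples}\label{sec:ex}

In this section $W$ is a real Brownian motion. The first example uses a lacunary spectrum, the classical obstruction to maximal $L^1$ regularity. The rough data are created by the generator, on rare events, from a terminal value of zero energy.

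\begin{theorem}\label{counter}
In an infinite dimensional $H$ there is a BSVI with $\tau=1$, $A=0$, $G=0$ and $\varphi=\psi$ quadratic which has no strong solution for any $p>1$, although:
\begin{enumerate}
\item[\rm(i)] $F=F(t,y)$ is deterministic, $F(t,0)=0$, {\rm(H$_3$)} holds with $\mu=\ell=0$, and $\sup_tF^\#_\rho(t)<\infty$ for every $\rho$;
\item[\rm(ii)] $\varphi(\E_t\eta)=0$ for all $t$, and both $|\eta|$ and $\int_0^1|F(t,\E_t\eta)|\,dt$ have moments of all orders.
\end{enumerate}
In particular, assumptions {\rm(A$_1$)--(A$_8$)} of \cite{MR15} hold for every $p\ge2$.
\end{theorem}

\begin{proof}
For $k\ge1$, put $N_k=4^k$, $d_k=4^{-k}$ and $t_k=2d_k$. Let $H=\bigoplus_kH_k$, where $H_k$ has the orthonormal basis $e_k,v_{k,1},\dots,v_{k,N_k}$. Define a self-adjoint operator $\Lambda$ by
\[
\Lambda e_k=0,\qquad\Lambda v_{k,j}=2^jd_k^{-1}v_{k,j},
\]
and let $\varphi(y)=\frac12|\Lambda^{1/2}y|^2$, so that $\partial\varphi=\Lambda$. Put $v_k=N_k^{-1/2}\sum_jv_{k,j}$ and $u_k=(e_k-v_k)/\sqrt2$.

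The numbers $\delta_k\in(0,2^{-N_k}d_k)$ will be chosen below. Let $E_k$ be an event of probability $2^{-k}$ determined by $W_{t_k}-W_{t_k-\delta_k}$. Set $\eta=\sum_kk\one_{E_k}e_k$ and
\[
F(t,y)=-\frac1{\delta_k}\Big(\ip y{u_k}-\frac k{2\sqrt2}\Big)^+u_k\qquad\text{for }t\in[t_k,t_k+\delta_k].
\]
These intervals are disjoint, and we put $F=0$ outside them.

For each $t$, $-F(t,\cdot)$ is the gradient of a convex function. On the $k$th interval $F^\#_\rho=0$ as soon as $k>3\rho$. This gives (i). The process $\E_t\eta$ lies in the kernel of $\Lambda$. Both random variables in (ii) are bounded by $\sum_kk\one_{E_k}$, which has all moments. This gives (ii).

Suppose that $(Y,Z)$ is a strong solution, so that $U=\Lambda Y$. The component $Y^k$ of $Y$ in $H_k$ is an $L^p$ solution of a finite dimensional backward equation with Lipschitz generator. By uniqueness, $Y^k_t=\one_{E_k}y_k(t)$ for $t\ge t_k$, where $y_k$ is the deterministic solution with $y_k(1)=ke_k$. It equals $ke_k$ on $[t_k+\delta_k,1]$. The function $z(s)=y_k(t_k+\delta_k-\delta_ks)$ solves
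\[
z'=-\delta_k\Lambda z-\Big(\ip z{u_k}-\frac k{2\sqrt2}\Big)^+u_k,\qquad z(0)=ke_k.
\]
For fixed $k$, as $\delta_k\to0$,
\[
y_k(t_k)=z(1)\longrightarrow ke_k-\frac{1-e^{-1}}4\,k(e_k-v_k).
\]
Since $(1-e^{-1})/4>1/8$, we can fix $\delta_k$ so that $\ip{y_k(t_k)}{v_{k,j}}\ge kN_k^{-1/2}/8$ for all $j$.

Before $t_k$ the equation for $Y^k$ is linear. The event $E_k$ is independent of $\mathcal F_{t_k-\delta_k}$, so
\[
Y_t^k=2^{-k}e^{-(t_k-t)\Lambda}y_k(t_k),\qquad t\le t_k-\delta_k.
\]
When $t_k-t\in[2^{-j}d_k,2^{1-j}d_k]$ with $1\le j\le N_k$, the $v_{k,j}$ coordinate gives
\[
|\Lambda Y_t|\ge2^{-k}\cdot2^jd_k^{-1}\cdot e^{-2}\cdot kN_k^{-1/2}/8.
\]
Summing over these $N_k$ intervals, we find
\[
\int_{d_k}^{2d_k}|U_t|\,dt\ge\frac{2^{-k}k\sqrt{N_k}}{8e^2}=\frac k{8e^2}.
\]
So $U$ is not integrable on any interval $[0,s]$, a contradiction.
\end{proof}

In this example, the choice $\Theta_t=(C_0\E_t|\eta|^p)^{1/p}$ gives $\int_0^1F^\#_\Theta\,dt\le3\sup\Theta^2$, which is integrable. Thus (H$_6$) holds with $q=1$, and Theorem \ref{main}(d) is false for that exponent. The next example treats the other end of the range.

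\begin{example}
For $q>2$, no estimate of $U$ by the forcing in $L^q(d\PP\,dt)$ holds with a constant independent of $\varphi$, even for $\eta=0$. Let $H=\mathbb R^2$, $A=0$, $\tau=2$, $b\ge1$ and
\[
\varphi(x)=\psi(x)=\max\{|x_1|,bx_2\}.
\]
Put $\delta=1/(8b^2)$, $s=\operatorname{sign}(W_1-W_{1-\delta})$ and $F(t)=(2s,1/(2b))\one_{[1,2]}(t)$. Then $|F|\le3$.

On $[1,2]$ the solution is $Y_t=(2-t)(s,1/(2b))$. Since $|U|\le b$, for $t\le1-\delta$ we have
\[
|Y_t-(0,1/(2b))|=\Big|\E_t\int_t^1U\,dr\Big|\le b(1-t).
\]
So for $1-2\delta<t\le1-\delta$, the point $Y_t$ lies in the region $bx_2>|x_1|$, where $U=(0,b)$. Hence $\E\int_0^2|U|^qdt\ge b^{q-2}/8$, which is unbounded in $b$.
\end{example}

\begin{example}
Assumption (H$_5$) cannot simply be deleted. Take $H=\mathbb R$, $\varphi=0$, $\psi$ the convex indicator of $(-\infty,0]$, $A_t=t\wedge1$, $\tau=2$, $\eta=0$, $F=1$ and $G=0$. A solution would satisfy $Y_t=2-t$ on $[1,2]$ and $Y_t\le0$ on $[0,1]$, which contradicts continuity.
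\end{example}

We do not know whether, in infinite dimension, equality of the closures of the two domains can replace (C).

\appendix
\section{Appendix}

The first result is the standard $L^p$ estimate (compare \cite{BDHPS} and \cite[Appendix]{MR15}). We include a proof because here only $|X|^2$, and not $X$, is known to be a semimartingale.

\begin{proposition}\label{A1}
Let $r\ge p\wedge2$, and let $\theta\le\sigma$ be bounded stopping times. Let $X$ be a continuous adapted Hilbert-valued process, $R$ a progressive locally square integrable Hilbert--Schmidt-valued process, and $N$ a continuous adapted increasing process. Suppose that on $[\theta,\sigma]$
\begin{equation}\label{Aineq}
d|X|^2\ge(1-n_p/a)|R|^2dt-2|X|\,dN+2\ip X{R\,dW},
\end{equation}
and that $X^*=\sup_{[\theta,\sigma]}|X|$ and $N^*=N_\sigma-N_\theta$ belong to $L^r$. Then
\[
\E_\theta\Big[(X^*)^r+\Big(\int_\theta^\sigma|R|^2dt\Big)^{r/2}\Big]\le C_{a,p,r}\,\E_\theta\big[|X_\sigma|^r+(N^*)^r\big].
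\]
\end{proposition}

\begin{proof}
Put $s=1+n_p/a$, so that $1<s<r\wedge2$, and let $g=(|X|^2+\delta)^{1/2}$. The quadratic variation of $|X|^2$ has density at most $4|X|^2|R|^2$. Since $1-n_p/a=2-s$, the scalar It\^o formula gives
\[
dg^s\ge-sg^{s-1}dN+sg^{s-2}\ip X{R\,dW}.
\]
After localization and letting $\delta\downarrow0$, we obtain, for $\theta\le t\le\sigma$,
\[
|X_t|^s\le\E_t\big[|X_\sigma|^s+s(X^*)^{s-1}N^*\big].
\]
Multiply by the indicator of an event in $\mathcal F_\theta$, and apply Doob's inequality in $L^{r/s}$ and then Young's inequality. This bounds $\E_\theta(X^*)^r$. Next, \eqref{Aineq} gives
\[
(1-1/a)\int_\theta^\sigma|R|^2dt\le(X^*)^2+2X^*N^*+2\sup_{t\in[\theta,\sigma]}\Big|\int_\theta^t\ip X{R\,dW}\Big|.
\]
The BDG and Young inequalities, applied after localization, bound the second term.
\end{proof}

The second result is the bounded case of the existence statement for single-valued equations in Hilbert spaces in \cite[Appendix, last proposition]{MR15}.

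\begin{proposition}\label{A2}
Let $\sigma\le\tau$ be a bounded stopping time with $Q_\sigma$ bounded, and let $\eta'$ be bounded and $\mathcal F_\sigma$-measurable. Let $F,G$ satisfy {\rm(H$_3$)} with bounded $\ell$. Suppose that, for each $\rho$, the random variable
\[
\int_0^\sigma(|\mu|+F^\#_\rho)\,dt+\int_0^\sigma(|\nu|+G^\#_\rho)\,dA
\]
is bounded. Then the equation $dY=-\Phi(t,Y,Z)\,dQ+Z\,dW$, $Y_\sigma=\eta'$, has a unique solution on $[0,\sigma]$ with $\|(Y,Z)\|_\sigma<\infty$.
\end{proposition}

\end{document}
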